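\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ord}{ord}

\title[Products of two class transpositions]{A Short Proof That Finite Orders of Products of Two Class Transpositions Divide 840}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iskra answered Question 18.48 of the Kourovka Notebook by showing that the order of a product of two class transpositions is either infinite or a divisor of 840. We give a short self-contained proof of this theorem and of the accompanying criterion for infinite order. The enumeration of words in the original proof is replaced by the fact that a map from a two-element set to itself is either bijective or constant. We also verify by hand that Iskra's example has order 840.
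\end{abstract}

\maketitle

\section{Introduction}

Class transpositions were defined by S.~Kohl \cite{K} in 2010. They are involutions of \(\mathbb Z\) that swap two disjoint residue classes, and they generate the simple group \(\operatorname{CT}(\mathbb Z)\). In Question~18.48 of the Kourovka Notebook \cite{Kour}, Kohl asked whether products of two class transpositions have only finitely many different orders. All the finite orders found by computer were divisors of \(840\).

The first partial answers are due to V.~G.~Bardakov and A.~L.~Iskra. In \cite{B} they attached a graph to a pair of class transpositions and used it to settle the horizontal case, in which each transposition swaps two classes of equal modulus. In \cite{BI} they treated several further families, including pairs that share a residue class.

The general case was settled by Iskra \cite{I} in 2026. He proved that every finite order divides \(840\), and he gave a pair whose product has order \(840\), as Kohl confirmed by computer. The proof translates paths in the graph into words in eight letters and into Diophantine systems. Three separate arithmetic arguments exclude certain words. An enumeration up to symmetry then shows that every admissible word of length seven contains a word from one of eight excluded orbits.

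Here we prove the same theorem from two elementary observations about the graph. The first is that a trail which follows the same sequence of residue classes twice in succession forces infinite order (Lemma~\ref{lem:square}). The second is that, modulo a prime power, one end of an edge determines the other (Lemma~\ref{lem:dichotomy}). This gives a map from a two-element set to itself. Whether that map is bijective or constant, a few lines produce a repetition in every trail of eight edges.

Both observations have their origin in \cite{I}. Lemma~\ref{lem:square} is the almost-square lemma \cite[Lemma~5.5]{I}, special cases of which go back to \cite{B,BI}; we give a direct proof that needs no Diophantine systems. Lemma~\ref{lem:dichotomy} recasts the four-pairs lemma \cite[Lemma~6.1]{I}, which is used there to exclude four particular words. The main new step is to use it as a dichotomy that governs all trails at once. This removes the enumeration \cite[Lemma~6.3]{I}, the calculations with orbits of words, and the whole of the third arithmetic argument \cite[Lemma~5.3]{I}. None of the cited results is assumed in our proofs.

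Section~\ref{sec:graph} defines the graph and the word of a trail. Section~\ref{sec:square} treats repeated words. Section~\ref{sec:criterion} proves the dichotomy and derives the criterion for infinite order. Section~\ref{sec:main} deduces the main theorem and checks the example of order \(840\).

\section{The graph and the word of a trail}
\label{sec:graph}

For integers \(0\le r<m\), write \(r(m)=r+m\mathbb Z\). Two classes \(r_1(m_1)\) and \(r_2(m_2)\) are disjoint exactly when \(\gcd(m_1,m_2)\nmid r_1-r_2\). In that case the \textit{class transposition} \(\tau_{r_1(m_1),r_2(m_2)}\) swaps \(r_1+m_1k\) with \(r_2+m_2k\) for every \(k\in\mathbb Z\) and moves no other integer. Throughout,
\[
a=\tau_{A,B},\quad b=\tau_{C,D},\qquad
A=r_1(m_1),\quad B=r_2(m_2),\quad C=r_3(m_3),\quad D=r_4(m_4).
\]
We are free to exchange the names \(A\) and \(B\), or the names \(C\) and \(D\). Since \(ba=(ab)^{-1}\), we may also exchange the roles of \(a\) and \(b\).

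Let \(G\) be the graph on \(\mathbb Z\) with one \textit{\(a\)-edge} for each pair of integers swapped by \(a\) and one \textit{\(b\)-edge} for each pair swapped by \(b\). A pair swapped by both is joined by two different edges. Apart from its isolated vertices, \(G\) is the graph of \cite{B} with the edges of the first type contracted. Each vertex meets at most one edge of each kind. Hence every component of \(G\) is a path, possibly infinite, or a cycle, and its vertex set is invariant under \(a\) and \(b\).

A \textit{trail} is a walk in \(G\) that uses no edge twice. Along a trail, \(a\)-edges and \(b\)-edges alternate. Label a step along an \(a\)-edge by \(A\) or \(B\), and a step along a \(b\)-edge by \(C\) or \(D\), according to the class in which the step starts. The four labels count as different letters even if two of the classes coincide. The \textit{word} of a trail is the sequence of its labels.

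The steps labelled \(X\) are precisely the steps \(x\mapsto f_X(x)\) with \(x\in X\), where \(f_X\) is an affine function with positive rational slope. For instance, \(f_A(x)=r_2+\frac{m_2}{m_1}(x-r_1)\).

\section{Repeated words}
\label{sec:square}

\begin{lemma}
\label{lem:square}
If the word of some trail has the form \(ww\) with \(w\) nonempty, then \(\ord(ab)=\infty\).
\end{lemma}

\begin{proof}
Let \(w=X_1\cdots X_k\), and let \(x_0,\ldots,x_{2k}\) be the vertices of the trail. Steps \(1\) and \(k+1\) use different edges of the same kind, so \(k\) is even and \(x_0\ne x_k\). Applying in turn the transpositions used in the first \(k\) steps gives a permutation \(g=(ab)^{\pm k/2}\). The affine function \(f=f_{X_k}\circ\cdots\circ f_{X_1}\) sends \(x_0\) to \(x_k\). Write its slope as \(\lambda=u/v\), with \(u,v\) coprime positive integers. Put
\[
z_i(t)=x_i+t(x_{k+i}-x_i),\qquad 0\le i\le k.
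\]
Let \(t\in\mathbb Z\) and \(1\le i\le k\). The residue class \(X_i\) contains \(x_{i-1}\) and \(x_{k+i-1}\), so it contains \(z_{i-1}(t)\). Since \(f_{X_i}\) is affine, it sends \(z_{i-1}(t)\) to \(z_i(t)\). Thus \(g\) agrees with \(f\) at \(z_0(t)\), and
\begin{equation}
\label{eq:conjugacy}
g(z_0(t))=x_k+\lambda t(x_k-x_0)=z_0(1+\lambda t)
\qquad\text{for all }t\in\mathbb Z.
\end{equation}

Fix \(n\ge1\). As \(u-v\) is coprime to \(v\), there are infinitely many integers \(s\) for which \(d=1+(u-v)s\) is divisible by \(v^n\). Choose one with \(d\ne0\), and define \(t_0=vs\) and \(t_{j+1}=1+\lambda t_j\). Then \(t_1-t_0=d\), and hence \(t_{j+1}-t_j=\lambda^jd\). For \(0\le j<n\) these differences are nonzero integers of the same sign, so \(t_0,\ldots,t_n\) are distinct integers. By \eqref{eq:conjugacy},
\[
g^n(z_0(t_0))=z_0(t_n)\ne z_0(t_0).
\]
Therefore no positive power of \(g\) is trivial, and \(ab\) has infinite order.
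\end{proof}

\section{Trails of eight edges and infinite order}
\label{sec:criterion}

Every \(b\)-edge has a \textit{\(C\)-end} \(r_3+m_3l\) and a \textit{\(D\)-end} \(r_4+m_4l\). Call a \(b\)-edge \textit{inner} if both of its ends lie in \(A\cup B\), and call an \(a\)-edge \textit{inner} if both of its ends lie in \(C\cup D\). All edges of a trail, except possibly the first and the last, are inner.

\begin{lemma}
\label{lem:dichotomy}
The pair \((a,b)\) satisfies at least one of the following conditions:
\begin{enumerate}
\item either all inner \(b\)-edges join \(A\) to \(B\), or none of them does;
\item the classes can be named so that the \(D\)-end of every inner \(b\)-edge lies in \(A\).
\end{enumerate}
\end{lemma}

\begin{proof}
Since \(A\) and \(B\) are disjoint, some prime power \(q=p^e\) divides \(m_1\) and \(m_2\) but not \(r_1-r_2\). Two elements of \(A\cup B\) then belong to the same one of these two classes if and only if they are congruent modulo \(q\).

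Name \(C\) and \(D\) so that the exponent of \(p\) in \(m_3\) is at most its exponent in \(m_4\). Then \(q\mid m_3(l-l')\) implies \(q\mid m_4(l-l')\). In other words, \(b\)-edges whose \(C\)-ends are congruent modulo \(q\) have \(D\)-ends congruent modulo \(q\). So there is a map \(\varphi\colon\{A,B\}\to\{A,B\}\) such that every inner \(b\)-edge with \(C\)-end in \(X\) has its \(D\)-end in \(\varphi(X)\). If \(\varphi\) is bijective, then (1) holds. Otherwise \(\varphi\) is constant, and (2) holds.
\end{proof}

\begin{lemma}
\label{lem:constant}
Suppose that the \(D\)-end of every inner \(b\)-edge lies in \(A\). If \(G\) has a trail of eight edges, then it has a trail with word \(CACA\).
\end{lemma}

\begin{proof}
Deleting the first or the last edge leaves a trail \(x_0,\ldots,x_7\) that begins and ends with \(a\)-edges. Its \(b\)-edges are inner, and its middle edge \(x_3x_4\) is one of them. Reversing the trail if necessary, we may assume that \(x_3\in C\). Then \(x_4\) is a \(D\)-end, so \(x_4\in A\) and \(x_5\in B\). It follows that \(x_5\) is not the \(D\)-end of the inner \(b\)-edge \(x_5x_6\). Hence \(x_5\in C\) and \(x_6\in A\), and the trail \(x_3,\ldots,x_7\) has word \(CACA\).
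\end{proof}

In the notation used here, Iskra's criterion \cite[Theorem~6.4]{I} reads as follows.

\begin{theorem}
\label{thm:criterion}
The product \(ab\) has infinite order if and only if \(G\) has a trail of eight edges.
\end{theorem}

\begin{proof}
Suppose that \(G\) has such a trail, and let \(X_1\cdots X_8\) be its word. If \((a,b)\) or \((b,a)\) satisfies condition (2) of Lemma~\ref{lem:dichotomy}, then \(\ord(ab)=\infty\) by Lemmas~\ref{lem:constant} and~\ref{lem:square}.

Otherwise both pairs satisfy condition (1). Consider two successive \(a\)-steps, with labels \(X_i\) and \(X_{i+2}\). The \(b\)-edge between them is inner. It starts in the class of \(a\) other than \(X_i\) and ends in \(X_{i+2}\), so it joins \(A\) to \(B\) exactly when \(X_i=X_{i+2}\). By (1), the labels of the \(a\)-steps are therefore all equal or else alternate. By symmetry, the same holds for the \(b\)-steps. Thus \(X_{i+4}=X_i\) for \(1\le i\le4\), and Lemma~\ref{lem:square} again gives \(\ord(ab)=\infty\).

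Conversely, if \(G\) has no trail of eight edges, then each component has at most seven edges and hence at most eight vertices. All cycles of \(ab\) then have length at most \(8\), so its order is finite.
\end{proof}

\section{The main theorem and an example of order 840}
\label{sec:main}

\begin{theorem}[Iskra {\cite[Theorem~7.1]{I}}]
\label{thm:main}
For any class transpositions \(a\) and \(b\), the order of \(ab\) is infinite or divides \(840\).
\end{theorem}

\begin{proof}
If the order is finite, then by Theorem~\ref{thm:criterion} each component of \(G\) has at most eight vertices. Every cycle of \(ab\) lies in one component, so its length divides \(\operatorname{lcm}(1,\ldots,8)=840\).
\end{proof}

The same method shows, without a computer, that the pair of \cite[Example~7.2]{I} attains the bound.

\begin{example}
Let \(A=18(28)\), \(B=0(40)\), \(C=5(15)\) and \(D=4(42)\). Denote the \(a\)-edge \(\{18+28k,\,40k\}\) by \(a_k\) and the \(b\)-edge \(\{5+15l,\,4+42l\}\) by \(b_l\).

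We first show that \(ab\) has finite order. Note that \(A\subset2(4)\) and \(B\subset0(4)\). If \(b_l\) is inner, then \(5+15l\) is even, so \(l\) is odd. Its \(D\)-end \(4+42l\) is then congruent to \(2\) modulo \(4\), and so lies in \(A\). By Lemma~\ref{lem:constant}, a trail of eight edges would give a trail with word \(CACA\), whose second step is along an \(a\)-edge from \(D\) to \(C\). No such edge exists, because \(a\) preserves residues modulo \(3\), while \(D\subset1(3)\) and \(C\subset2(3)\). Theorem~\ref{thm:criterion} now gives \(\ord(ab)<\infty\).

Next, each of the following paths is a whole component of \(G\), since each end vertex is fixed by \(a\) or by \(b\):
{\small
\begin{gather*}
40\xrightarrow{a_{1}}46\xrightarrow{b_{1}}20,
\qquad\qquad
275\xrightarrow{b_{18}}760\xrightarrow{a_{19}}550\xrightarrow{b_{13}}200\xrightarrow{a_{5}}158,\\
2200\xrightarrow{a_{55}}1558\xrightarrow{b_{37}}560\xrightarrow{a_{14}}410\xrightarrow{b_{27}}1138\xrightarrow{a_{40}}1600\xrightarrow{b_{38}}575,\\
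5075\xrightarrow{b_{338}}14200\xrightarrow{a_{355}}9958\xrightarrow{b_{237}}3560\xrightarrow{a_{89}}2510\xrightarrow{b_{167}}7018\xrightarrow{a_{250}}10000\xrightarrow{b_{238}}3575.
\end{gather*}
}%
On a finite path component, \(ab\) acts as a single cycle: it runs along every second vertex, turns at the end, and returns along the remaining ones. So \(ab\) has cycles of lengths \(3\), \(5\), \(7\) and \(8\). Its order is thus a multiple of \(840\), and by Theorem~\ref{thm:main} it equals \(840\).
\end{example}

\begin{thebibliography}{9}

\bibitem{B}
V.~G.~Bardakov and A.~L.~Iskra,
\emph{Orders of products of horizontal class transpositions},
Math. Notes \textbf{118} (2025), 921--932; arXiv:2409.13341.

\bibitem{BI}
V.~G.~Bardakov and A.~L.~Iskra,
\emph{Orders of products of slanted class transpositions},
J. Group Theory (2026), doi:10.1515/jgth-2025-0074; arXiv:2504.08595.

\bibitem{I}
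A.~Iskra,
\emph{Finite orders of products of two class transpositions divide 840},
preprint (2026), arXiv:2610.01793.

\bibitem{Kour}
E.~I.~Khukhro and V.~D.~Mazurov (eds.),
\emph{Unsolved Problems in Group Theory. The Kourovka Notebook},
18th ed., Sobolev Institute of Mathematics, Novosibirsk, 2014.

\bibitem{K}
S.~Kohl,
\emph{A simple group generated by involutions interchanging residue classes of the integers},
Math. Z. \textbf{264} (2010), no.~4, 927--938.

\end{thebibliography}

\end{document}
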